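\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Exact propagator and scaling density of the random walk with self-reinforcing directionality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the hyperbolic equation for the persistent random walk with self-reinforcing directionality, which Han et al. [\textit{Phys. Rev. E}, 2021] analyzed through its first two moments. The transform of the propagator is obtained in closed parametric form in terms of Bessel functions, for all times and all reinforcement strengths. It gives an explicit large deviation function and, in the superdiffusive regime, the scaling density, its tails and the probability of escape in each direction. The solution also shows that bimodality does not set in together with superdiffusion at persistence probability $w=3/4$. The scaling density has a central peak for $3/4<w\le5/6$ and a central dip for $27/32\le w<1$.
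\end{abstract}

\maketitle

\textit{Introduction.}
Bacteria, crawling cells and intracellular cargo travel at finite speed and turn at random times. If the turns have no memory, the position obeys the telegraph equation, whose solution is classical \cite{kac}. Superdiffusion at finite speed is usually obtained from L\'evy walks, which take heavy-tailed run times as an input \cite{zaburdaev}. Motivated by endosome trajectories \cite{chen}, Han, da Silva, Korabel and Fedotov \cite{han} found another route: the runs stay exponential, but the particle favors the direction in which it has spent more time. They derived a hyperbolic partial differential equation (PDE), computed two moments, and showed that the walk is superdiffusive when the persistence probability $w$ exceeds $3/4$. From simulations they concluded that the long time density is bimodal throughout this range.

To our knowledge this PDE has not been solved, and its extensions with rests have again been studied through moments \cite{rests}. The walk is a self-interacting jump process. For that class, large deviations are given by a variational problem \cite{budhiraja} or by Hamilton--Jacobi characteristics \cite{coghi}. More is known about its discrete relative, the elephant random walk \cite{schutz}: the generating function and large deviations \cite{franchini,gonzalez}, the moments and tails of the limit law \cite{glrs}, and the onset of bimodality \cite{pemmasani}. Those results concern unit steps. Here each run is remembered with a weight equal to its random duration, the PDE is of second order in time, and the limit law is different.

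In this Letter, we obtain the exact propagator of the self-reinforcing walk and use it to describe both rare and typical displacements. The strategy of solving for a generating function by characteristics and continuing it by a conformal map comes from urn models and the elephant walk \cite{flajolet,gonzalez}. The comparison with Mittag-Leffler moments follows Ref.~\cite{glrs}. The new step is a reduction of the hyperbolic PDE to a Riccati equation, which Bessel functions linearize. Complete proofs are in the Supplementary Material (Supp. Mat.).

\textit{Self-reinforcing walk.}
We choose units in which the speed and the rate of runs equal one. The position is $X(t)=\int_0^tV(t')\,dt'$, where $V=\pm1$. At the events of a Poisson process of unit rate, the velocity is redrawn and takes the value $\pm1$ with probability
\begin{equation}
q_\pm=\frac12\left[1\pm\alpha\frac{X(t)}{t}\right],\qquad \alpha=2w-1 .
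\end{equation}
The initial velocity is $+1$ with probability $u$, and we write $m=2u-1$. The density of $X(t)$ obeys \cite{han}
\begin{equation}
\frac{\partial^2p}{\partial t^2}+\frac{\partial p}{\partial t}
=\frac{\partial^2p}{\partial x^2}-\frac{\alpha}{t}\frac{\partial(xp)}{\partial x}.
\label{pde}
\end{equation}
We assume $0<|\alpha|<1$, since $\alpha=0$ is the telegraph process.

\textit{Exact propagator.}
Because $|X(t)|\le t$, the law of $X(t)$ is determined by
\begin{equation}
M(k,t)=\langle e^{kX(t)}\rangle,\quad P(k,s)=\int_0^\infty e^{-st}M\,dt
\end{equation}
at real $k$. Reversing $k$ is the same as reversing $m$, so let $k>0$. The factor $1/t$ in \eqref{pde} is removed by working with
\begin{equation}
H(k,s)=\int_0^\infty e^{-st}\,\frac{M(k,t)-1}{t}\,dt ,
\end{equation}
for which $P=1/s-\partial_sH$. The PDE then becomes first order:
\begin{equation}
(s^2+s-k^2)\,\partial_sH+\alpha k\,\partial_kH=-mk-\frac{k^2}{s}.
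\label{first}
\end{equation}
Along its characteristics $k$ is an exponential and $s$ solves a Riccati equation. The right side turns out to be a total derivative, so no quadrature is left over.

To state the solution, put
\begin{equation}
\rho=\frac{1}{2\alpha},\qquad z=\left|\frac{k}{\alpha}\right|,
\end{equation}
and form two cross products of modified Bessel functions,
\begin{equation}
\begin{split}
Z(a,b)&=K_\rho(a)I_\rho(b)-I_\rho(a)K_\rho(b),\\
W(a,b)&=K_\rho(a)I_{\rho-1}(b)+I_\rho(a)K_{\rho-1}(b).
\end{split}
\end{equation}
Our main result is
\begin{equation}
\begin{split}
P&=\frac{\zeta}{\alpha}Z(z,\zeta)\left[W(z,\zeta)+m\sgn(\alpha)Z(z,\zeta)\right],\\
s&=\alpha z\,\frac{W(\zeta,z)}{Z(z,\zeta)} .
\end{split}
\label{main}
\end{equation}
The parameter $\zeta$ ranges over $(z,\infty)$ if $\alpha>0$ and over $(0,z)$ if $\alpha<0$. As it does so, $s$ runs monotonically through all real values at which the Laplace integral converges. For a check, let $\alpha\to1$. Then $s=k\coth(\zeta-z)$ and $P=(s+mk)/(s^2-k^2)$, which describes a particle that never turns.

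\textit{Large deviations.}
The lower end of the range of $s$ in \eqref{main} gives the growth rate of $M$. For every $u$ and every real $k\neq0$, $t^{-1}\ln M(k,t)$ converges to
\begin{equation}
\psi(k)=
\begin{cases}
|k|\,K_{\rho-1}(z)/K_\rho(z), & \alpha>0,\\[2pt]
|k|\,I_{|\rho|+1}(z)/I_{|\rho|}(z), & \alpha<0 .
\end{cases}
\label{psi}
\end{equation}
Consequently $X(t)/t$ satisfies a large deviation principle with speed $t$ and rate $\mathcal I(v)=\sup_k[kv-\psi(k)]$. For example, $w=2/3$ gives $\psi=3k^2/(1+3|k|)$ and $\mathcal I(v)=\frac13(1-\sqrt{1-|v|})^2$ on $|v|\le1$.

The transition at $w=3/4$ appears in the behavior of \eqref{psi} at small $k$:
\begin{equation}
\psi(k)\simeq
\begin{cases}
k^2/(1-2\alpha), & \alpha<1/2,\\
2k^2\ln(1/|k|), & \alpha=1/2,\\
c\,|k|^{1/\alpha}, & \alpha>1/2,
\end{cases}
\label{smallk}
\end{equation}
where $c=\rho^{2\rho-1}\Gamma(1-\rho)/\Gamma(\rho)$. The first line contains the diffusion coefficient of Ref.~\cite{han}. The last has the form of the exponent of a L\'evy stable law of index $1/\alpha$, and that law will reappear in the density.

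\textit{Superdiffusive scaling density.}
From now on $1/2<\alpha<1$, so that $1/2<\rho<1$. With probability one the limit
\begin{equation}
L=\lim_{t\to\infty}\frac{X(t)}{(ct)^\alpha}
\label{L}
\end{equation}
exists. Its law is fixed by $\Phi(\sigma)=\int_0^\infty e^{-\sigma t}\langle e^{t^\alpha L}\rangle dt$, with $\sigma>1$. The small $k$ limit of \eqref{main} gives
\begin{equation}
\begin{split}
\Phi&=C\zeta I_\rho(\zeta)\left[I_{\rho-1}(\zeta)+mI_\rho(\zeta)\right],\\
\sigma&=I_{-\rho}(\zeta)/I_\rho(\zeta),\qquad C=\pi/(2\sin\pi\rho).
\end{split}
\label{Phi}
\end{equation}
Expanding in $\zeta$ generates every moment, beginning with
\begin{equation}
\begin{split}
c^\alpha\langle L\rangle&=m/\Gamma(1+\alpha),\\
c^{2\alpha}\langle L^2\rangle&=2/[(2\alpha-1)\Gamma(1+2\alpha)],\\
c^{3\alpha}\langle L^3\rangle&=18m/[(4\alpha^2-1)\Gamma(1+3\alpha)].
\end{split}
\end{equation}
The first two agree with Ref.~\cite{han}. The elephant walk has the same mean, but its second moment is smaller by a factor $\alpha$ \cite{glrs}.

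The transform \eqref{Phi} can be inverted. Let $g$ be the completely asymmetric stable density defined by $\int e^{kx}g(x)dx=\exp(k^{1/\alpha})$ for $k\ge0$. Then $L$ has a real analytic density $f$, and for $x>0$
\begin{equation}
f(x)=u\,g(x)+\int_0^1\frac{1}{\sigma^\alpha}\,g\!\left(\frac{x}{\sigma^\alpha}\right)\omega(\sigma)\,d\sigma .
\label{density}
\end{equation}
Negative $x$ is obtained by exchanging $u$ and $1-u$. The integrable weight, which need not be positive, is $\omega=\pi^{-1}\im\Phi$. It is evaluated from \eqref{Phi} on the arc where $\sigma$ rises from $0$ to $1$, which joins $\zeta=ij$ to $\zeta=\infty+i\pi/2$. Here $j$ is the first positive zero of the Bessel function $J_{-\rho}$.

Only the light side of the stable law enters \eqref{density}. The first term controls the tail: as $x\to\infty$, $f(x)/g(x)\to u$, with
\begin{equation}
g(x)\simeq\frac{\alpha\,(\alpha x)^{\frac{2\alpha-1}{2-2\alpha}}}{\sqrt{2\pi(1-\alpha)}}
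\exp\left[-\frac{1-\alpha}{\alpha}(\alpha x)^{\frac1{1-\alpha}}\right].
\label{tail}
\end{equation}
The tails are therefore thinner than Gaussian, unlike the algebraic tails of a superdiffusive L\'evy walk.

Since $L\neq0$ with probability one, the particle eventually escapes to one side. Integrating \eqref{density} gives
\begin{equation}
\mathrm{Prob}\{X(t)\to+\infty\}=\frac12+(2u-1)\frac{\alpha j}{\pi}.
\label{escape}
\end{equation}
The chance of escaping in the initial direction thus passes from $1/2$ as $w\to3/4$, where $j\to0$, to $1$ as $w\to1$, where $j\to\pi/2$.

\textit{Onset of bimodality.}
Take the symmetric start $u=1/2$, so that $f$ is even. Its curvature at the origin is
\begin{equation}
f''(0)=\frac{\alpha}{\pi\Gamma(3-3\alpha)}\int_0^\infty\sigma^{2-3\alpha}D'(\sigma)\,d\sigma ,
\label{curv}
\end{equation}
where $D(\sigma)$ is given for $0<y\le j$ by
\begin{equation}
\begin{split}
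D&=C^2y^2J_\rho^2(y)\left[J_{\rho-1}^2(y)-J_\rho^2(y)\right],\\
\sigma&=J_{-\rho}(y)/J_\rho(y).
\end{split}
\label{D}
\end{equation}
Monotonicity properties of Bessel functions fix the sign of \eqref{curv} outside a narrow window (see Supp. Mat.):
\begin{equation}
\begin{split}
f''(0)<0&\quad\text{for }3/4<w\le5/6,\\
f''(0)>0&\quad\text{for }27/32\le w<1 .
\end{split}
\label{sign}
\end{equation}
An even density with a peak at the origin cannot have exactly two peaks. In the first range the walk is therefore superdiffusive and its scaling density is not bimodal, which corrects the criterion of Ref.~\cite{han}. In the second range the origin is a dip with at least one peak on each side. The central peak turns into a dip between $w=5/6\approx0.833$ and $w=27/32\approx0.844$.

Pemmasani \cite{pemmasani} found the same separation of thresholds for the elephant walk, with bimodality starting at $\alpha\approx0.6688$. His argument counts sign changes in the discrete recursion and determines the number of peaks. Equation \eqref{sign} is less complete in that respect: we have not counted peaks away from the origin, nor shown that the curvature changes sign only once inside the window.

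\textit{Summary.}
In this Letter, we passed from two moments of the self-reinforcing walk to its whole distribution. The solution \eqref{main} holds for all times and gives the large deviation function for either sign of the reinforcement. In the superdiffusive regime it yields the scaling density as an explicit superposition of stable densities, together with its tails and the escape probability. It also shows that superdiffusion and bimodality have different thresholds. Equations \eqref{escape} and \eqref{sign} contain no parameter other than $w$ and $u$, so they could be used to test the model on trajectories once $w$ has been fitted to the mean squared displacement.

\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}
\section*{Supplementary Material}

Recurrences, Wronskians, expansions and facts about zeros of Bessel functions are taken from Ref.~\cite{watson}. We write $j_{\mu,n}$ for the $n$th positive zero of $J_\mu$, so that $j=j_{-\rho,1}$. These zeros increase with $\mu$ for $\mu>-1$.

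\section{Derivation of the propagator}

Let $M_1=\langle Ve^{kX}\rangle$. The dynamics gives $\partial_tM=kM_1$ and $\partial_tM_1=kM-M_1+(\alpha/t)\partial_kM$. Eliminating $M_1$ produces the transform of \eqref{pde},
\begin{equation}
\partial_t^2M+\partial_tM=k^2M+\frac{\alpha k}{t}\,\partial_kM,\qquad M(k,0)=1,\quad \partial_tM(k,0)=mk .
\end{equation}
For $k>0$ we have $|M-1|\le kte^{kt}$ and $|\partial_kM|\le te^{kt}$. Hence $H$ is smooth in the region $s>k>0$, and $|H|\le k/(s-k)$ there. The Laplace transform of the equation is
\begin{equation}
(s^2+s-k^2)P-s-1-mk=\alpha k\,\partial_kH .
\end{equation}
Inserting $P=1/s-\partial_sH$ gives \eqref{first}.

Start a characteristic at $\tau=0$ from a point with $s>k>0$:
\begin{equation}
\dot k=\alpha k,\qquad \dot s=s^2+s-k^2,\qquad \dot H=-mk-k^2/s .
\end{equation}
Since
\[
\dot s-\dot k=(s-k)(s+k+1)+(1-\alpha)k\ge(s-k)^2,
\]
the curve stays in the region and $s$ blows up at a finite time $\tau_*$. There $k$ has a finite value $k_*$, and $H\to0$ by the bound above.

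The substitution $s=-\dot\chi/\chi$ with $\chi>0$ gives $\ddot\chi-\dot\chi=k^2\chi$. This equation is regular at $\tau_*$. So $\chi(\tau_*)=0$, and we may normalize $\dot\chi(\tau_*)=-1$. Direct differentiation shows that
\begin{equation}
\frac{d}{d\tau}\left[H-\ln(s\chi)+\tau+\frac{mk}{\alpha}\right]=0 .
\end{equation}
As $s\chi=-\dot\chi\to1$ at $\tau_*$, the bracket equals $\tau_*+mk_*/\alpha$.

In the variable $z(\tau)=k(\tau)/|\alpha|$, the function $e^{-\tau/2}\chi$ obeys the modified Bessel equation of order $\rho$. Put $\zeta=k_*/|\alpha|$. The conditions at $\tau_*$ and the Wronskian $K_\rho I_\rho'-I_\rho K_\rho'=1/z$ select
\begin{equation}
\chi(\tau)=\alpha^{-1}e^{(\tau-\tau_*)/2}Z(z(\tau),\zeta).
\end{equation}
Now set $\tau=0$, write $Z=Z(z,\zeta)$, and use $e^{\tau_*/2}=(\zeta/z)^\rho$. We obtain
\begin{equation}
G\equiv H-\ln s=m\sgn(\alpha)(\zeta-z)+\rho\ln\frac{\zeta}{z}+\ln\frac{Z}{\alpha},\qquad
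s=-\frac12-\alpha z\frac{\partial_zZ}{Z}.
\label{G}
\end{equation}
The recurrences for $I_\rho$ and $K_\rho$ give
\[
\partial_zZ+\rho Z/z=-W(\zeta,z),\qquad \partial_\zeta Z+\rho Z/\zeta=W(z,\zeta).
\]
The first identity turns the expression for $s$ into the second line of \eqref{main}.

Next, $Z\,\partial_z\partial_\zeta Z-\partial_zZ\,\partial_\zeta Z$ is the product of the Wronskians at $z$ and at $\zeta$, and equals $1/(z\zeta)$. Therefore
\begin{equation}
\frac{\partial s}{\partial\zeta}=-\frac{\alpha}{\zeta Z^2}.
\label{ds}
\end{equation}
Then $P=-\partial_\zeta G/\partial_\zeta s$ is the first line of \eqref{main}.

It remains to find the range of validity. The function $Z$ is even in $\rho$. It vanishes only at $\zeta=z$, because $K_{|\rho|}/I_{|\rho|}$ is strictly monotone. By \eqref{ds}, $s$ decreases strictly from $+\infty$ as $\zeta$ moves from $z$ to $\infty$ (for $\alpha>0$) or from $z$ to $0$ (for $\alpha<0$). In these limits $Z$ is dominated by $K_\rho(z)I_\rho(\zeta)$ and by $-I_{|\rho|}(z)K_{|\rho|}(\zeta)$, respectively. So \eqref{G} gives $s\to\psi(k)$, as defined in \eqref{psi}.

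Thus \eqref{main} defines a real analytic function of $s>\psi(k)$ that agrees with $P$ for $s>k$. The Laplace transform of a nonnegative function is singular at its abscissa of convergence \cite{widder}. Hence the integral converges and equals \eqref{main} for all $s>\psi(k)$. The next section shows that it diverges at $s=\psi(k)$.

\section{Large deviations}

Let $\epsilon=s-\psi(k)\to0^+$, with $k>0$ fixed.

For $\alpha>0$ we have $\zeta\to\infty$ and $\zeta Z^2\simeq K_\rho^2(z)e^{2\zeta}/2\pi$. Integrating \eqref{ds} gives $\epsilon\simeq\alpha/(2\zeta Z^2)$, so $2\zeta\simeq\ln(1/\epsilon)$. Also
\[
W(z,\zeta)/Z=1+(2\rho-1)/(2\zeta)+O(\zeta^{-2}).
\]
For $\alpha<0$ we have $\zeta\to0$, and $Z$ is asymptotic to a multiple of $\zeta^{-|\rho|}$. Then $\epsilon\simeq|\alpha|/(2|\rho|Z^2)$ and $\zeta W(z,\zeta)/Z\to-2|\rho|$. Inserting these estimates in \eqref{main}, we find $P\simeq\epsilon^{-1}\ell(1/\epsilon)$, where
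\begin{equation}
\ell(T)=\begin{cases}
u, & \alpha>0,\ u>0,\\
(2\rho-1)/(2\ln T), & \alpha>0,\ u=0,\\
1, & \alpha<0 .
\end{cases}
\end{equation}

In each case $\ell$ is positive and slowly varying. Karamata's Tauberian theorem \cite{feller} gives $\int_0^Te^{-\psi t}M\,dt\simeq T\ell(T)$. For fixed $\delta>0$, the average of $e^{-\psi t}M$ over $[T,(1+\delta)T]$ is then asymptotic to $\ell(T)$, and it is attained at some point of the interval. Since $|\partial_t\ln M|\le k$,
\begin{equation}
|\ln M(k,T)-\psi T|\le(k+\psi)\,\delta T+o(T).
\end{equation}
As $\delta$ is arbitrary, $T^{-1}\ln M\to\psi$. The case $k<0$ follows by reversing $m$.

The expansions of the Bessel functions at small argument give \eqref{smallk}. In particular $\psi$, extended by $\psi(0)=0$, is differentiable at the origin. It is therefore finite and differentiable on the whole line, and the G\"artner--Ellis theorem \cite{dembo} yields the large deviation principle.

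\section{Scaling limit}

Let $1/2<\alpha<1$. Convergence follows from a martingale argument, as for the elephant walk \cite{bercu}. We have $dV=(\alpha X/t-V)dt+dN$, where $N$ is a martingale whose predictable quadratic variation grows at rate at most $4$. Hence
\begin{equation}
d\left[t^{-\alpha}(X+V)\right]=-\alpha t^{-1-\alpha}V\,dt+t^{-\alpha}dN .
\end{equation}
On $t\ge1$ the first term is absolutely integrable. The second integrates to a martingale that is bounded in mean square, since $2\alpha>1$. This proves \eqref{L}.

To identify the law of $L$, rearrange the second line of \eqref{main} as
\begin{equation}
\frac{K_\rho(\zeta)}{I_\rho(\zeta)}=\frac{(s-\psi)K_\rho(z)}{sI_\rho(z)+kI_{\rho-1}(z)} .
\end{equation}
Put $s=\sigma ck^{1/\alpha}$ with $\sigma>1$, and let $k\to0$. We use
\[
K_\rho(z)\simeq\tfrac12\Gamma(\rho)(z/2)^{-\rho},\qquad
I_{\rho-1}(z)\simeq\frac{(z/2)^{\rho-1}}{\Gamma(\rho)},\qquad
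\psi\simeq ck^{1/\alpha}.
\]
The right side tends to $C(\sigma-1)$. Since $I_{-\rho}=I_\rho+K_\rho/C$, the parameter $\zeta$ converges to the positive root of $I_{-\rho}/I_\rho=\sigma$. In the first line of \eqref{main} the terms containing $K_\rho(z)$ dominate. They give $ck^{1/\alpha}P\to\Phi(\sigma)$, with $\Phi$ as in \eqref{Phi}.

On the other hand,
\begin{equation}
ck^{1/\alpha}P=\int_0^\infty e^{-\sigma t}\langle Q_k(t)\rangle\,dt,\qquad
Q_k(t)=\exp\left[kX\!\left(\frac{t}{ck^{1/\alpha}}\right)\right],
\end{equation}
and $Q_k(t)\to e^{t^\alpha L}$ almost surely. Choose $b>1$ with $b^{1/\alpha}<\sigma$. The same calculation with $bk$ in place of $k$ shows that
\[
\int_0^\infty e^{-\sigma t}\langle Q_k^b\rangle\, dt\to b^{-1/\alpha}\Phi(\sigma b^{-1/\alpha})<\infty .
\]
So $Q_k$ is uniformly integrable for the product of the probability measure and $e^{-\sigma t}dt$, and \eqref{Phi} follows.

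Applying this result to $-L$ as well shows that $\int_0^\infty e^{-\sigma t}\langle e^{t^\alpha|L|}\rangle dt$ is finite for $\sigma>1$. We may therefore integrate term by term:
\begin{equation}
A(\kappa)\equiv\sum_{n\ge0}\frac{\Gamma(1+\alpha n)}{n!}\langle L^n\rangle\kappa^n
=\sigma\Phi=C\zeta I_{-\rho}(\zeta)\left[I_{\rho-1}(\zeta)+mI_\rho(\zeta)\right],\qquad \kappa=\sigma^{-\alpha}\in(0,1).
\label{A}
\end{equation}
The last expression is an entire function of $\zeta$, and it vanishes at $\zeta=\pm ij$.

\section{Inversion of the transform}

\textit{The conformal map.}
Neither $I_\rho$ nor $K_\rho$ vanishes for $\re\zeta>0$. So $h(\zeta)=\ln[\sigma(\zeta)-1]=\ln[K_\rho/(CI_\rho)]$ is analytic there, and we take it real on the positive axis. Its derivative is
\begin{equation}
-h'=\frac{I_{\rho-1}}{I_\rho}+\frac{K_{\rho-1}}{K_\rho}
=\frac{2\rho}{\zeta}+\sum_{n\ge1}\frac{2\zeta}{\zeta^2+j_{\rho,n}^2}
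+\frac4{\pi^2}\int_0^\infty\frac{\zeta}{\zeta^2+y^2}\,\frac{dy}{y\,[J_\rho^2(y)+Y_\rho^2(y)]}.
\end{equation}
The integral is the Grosswald--Ismail representation of $K_{\rho-1}/K_\rho$, valid for $\rho\ge0$ and $\re\zeta>0$ \cite{ismail}. Every term has positive real part. Integrating $h'$ along segments shows that $h$ is injective on the half-plane.

It also follows that $\im h$ decreases strictly along every vertical line. It tends to $-\infty$ because $K_{\rho-1}/K_\rho\to1$. For each $x>0$ there is thus a unique $\eta(x)>0$ with $\im h(x+i\eta(x))=-\pi$, and $\eta$ is smooth. Let $\Lambda$ be this curve, and let $\Omega$ be the region between $\Lambda$ and the positive real axis.

For large $x$ and bounded $y$, $h(x+iy)=\ln(\pi/C)-2(x+iy)+o(1)$. Hence $\eta(\infty)=\pi/2$. On the imaginary axis,
\begin{equation}
\sigma(iy)=e^{-i\pi\rho}\frac{J_{-\rho}(y)}{J_\rho(y)},\qquad
\frac{d}{dy}\frac{J_{-\rho}}{J_\rho}=-\frac1{CyJ_\rho^2}.
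\label{imag}
\end{equation}
For $0<y<j_{\rho,1}$ the point $\sigma(iy)$ moves along a straight line and passes through the origin at $y=j$. So $\im h(iy)$ decreases from $-\pi\rho$ and crosses $-\pi$ at $y=j$. Hence $\eta(0^+)=j$.

The function $\sigma$ is injective on $\Omega$ and has negative imaginary part there. On the boundary of $\Omega$ it maps, in each case bijectively,
\begin{itemize}
\item the positive real axis onto $(1,\infty)$;
\item the segment $(0,ij]$ onto the ray $e^{-i\pi\rho}[0,\infty)$;
\item the curve $\Lambda$ onto $(0,1)$, since there $\sigma$ is real and injective with end values $0$ and $1$.
\end{itemize}
Consequently $\sigma$ maps $\Omega$ conformally onto the sector $-\pi\rho<\arg\sigma<0$, and $\kappa=\sigma^{-\alpha}$ maps it onto the first quadrant.

By Schwarz reflection in both axes, $\zeta(\kappa)$ extends to an odd analytic function on the plane cut along $(-\infty,-1]$ and $[1,\infty)$. It tends to $\pm ij$ at infinity. By \eqref{A}, $A(\kappa)$ is analytic in this cut plane and tends to zero at infinity. It has continuous boundary values on the cuts, except at $\kappa=\pm1$.

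\textit{The density.}
As $\kappa\to1$, $\zeta\to\infty$ with bounded imaginary part, and
\begin{equation}
(\sigma-1)\Phi=\zeta K_\rho\,(I_{\rho-1}+mI_\rho)=u+\frac{2\rho-1}{4\zeta}+O(\zeta^{-2}).
\end{equation}
So $(1-\kappa)A\to\alpha u$. On $\Lambda$ the right side has imaginary part $O(|\zeta|^{-2})$, while $2|\zeta|\simeq|\ln(1-\sigma)|$. Therefore
\[
\omega=O\!\left(\frac{1}{(1-\sigma)\ln^2(1-\sigma)}\right)\qquad\text{as }\sigma\to1 .
\]
Since $\omega$ is bounded near $\sigma=0$, it is integrable.

Let $u_+=u$, $u_-=1-u$ and $\omega_+=\omega$, and let $\omega_-$ be $\omega$ with $m$ reversed. Cauchy's formula on a contour that wraps both cuts gives
\begin{equation}
A(\kappa)=\alpha\sum_\pm\left[\frac{u_\pm}{1\mp\kappa}+\int_0^1\frac{\omega_\pm(\sigma)\,d\sigma}{1\mp\kappa\sigma^\alpha}\right].
\label{cauchy}
\end{equation}
On $x>0$, $g/\alpha$ is the M-Wright (Mittag-Leffler) density of index $\alpha$. Its known properties \cite{mainardi} give \eqref{tail} and
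\[
\int_0^\infty x^ng(x)\,dx=\frac{\alpha\,n!}{\Gamma(1+\alpha n)} .
\]
Comparing powers of $\kappa$ in \eqref{A} and \eqref{cauchy}, we see that \eqref{density} and its counterpart on $x<0$ have the same moments as $L$. Both define finite measures, one possibly signed, with exponential moments. Their transforms are analytic near zero and agree, so the measures coincide. This proves \eqref{density}.

By \eqref{tail}, the ratio $\sigma^{-\alpha}g(x\sigma^{-\alpha})/g(x)$ is bounded uniformly for $0<\sigma<1$ and large $x$. It tends to zero as $x\to\infty$ for each such $\sigma$. Dominated convergence gives $f/g\to u$.

For the escape probability, $d\sigma/d\zeta=-1/(C\zeta I_\rho^2)$ implies
\[
\Phi\,d\sigma=-d\left[m\zeta+\ln(\zeta^\rho I_\rho)\right].
\]
With the branch that is real on the positive axis, the bracket has imaginary part $mj+\pi\rho$ at $\zeta=ij$. At the far end of $\Lambda$ its imaginary part tends to $(m+1)\pi/2=\pi u$. Thus
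\begin{equation}
\mathrm{Prob}\{L>0\}=\alpha\left[u+\int_0^1\omega\,d\sigma\right]=\alpha\left[\rho+\frac{mj}{\pi}\right],
\end{equation}
which is \eqref{escape}.

\textit{Smoothness.}
Let $\varphi(k)=\langle e^{ikL}\rangle$. By \eqref{A}, for $\sigma>1$,
\[
F(\sigma)\equiv\int_0^\infty e^{-\sigma t}\varphi(t^\alpha)\,dt=\sigma^{-1}A(i\sigma^{-\alpha}).
\]
Hence $F$ extends analytically to $|\arg\sigma|<\pi\rho$ and is $O(1/\sigma)$ at infinity. Setting $\zeta=iy$ gives, for $\sigma>0$,
\begin{equation}
F=CyJ_\rho(y)\left[J_{\rho-1}(y)+imJ_\rho(y)\right],\qquad \sigma=J_{-\rho}(y)/J_\rho(y),\qquad 0<y<j .
\label{F}
\end{equation}
The zero $y=j$ is simple, so $F$ is also analytic in a disc around $\sigma=0$.

Since $\pi\rho>\pi/2$, the Bromwich contour can be bent into two rays $\arg\sigma=\pm\theta$, with $\pi/2<\theta<\pi\rho$, joined by a vertical segment inside this disc. The whole contour then lies in $\re\sigma\le-\delta$ for some $\delta>0$. It follows that $\varphi(k)=O(e^{-\delta|k|^{1/\alpha}})$. As $1/\alpha>1$, the density $f$ extends to an entire function.

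\section{Curvature at the origin}

Let $m=0$, so that $\varphi$ is real and even. Put $\gamma=3\alpha-2\in(-1/2,1)$ and $D=-F'$. Equations \eqref{imag} and \eqref{F}, with the identity $(yJ_\rho J_{\rho-1})'=y(J_{\rho-1}^2-J_\rho^2)$, give \eqref{D}. Fourier inversion gives
\begin{equation}
f''(0)=-\frac1\pi\int_0^\infty k^2\varphi(k)\,dk=-\frac\alpha\pi\int_0^\infty t^{1+\gamma}\varphi(t^\alpha)\,dt .
\end{equation}
Now $D'(\sigma)=-\int_0^\infty t^2e^{-\sigma t}\varphi(t^\alpha)dt$ and $\int_0^\infty\sigma^{-\gamma}e^{-\sigma t}d\sigma=\Gamma(1-\gamma)t^{\gamma-1}$. Fubini's theorem therefore yields \eqref{curv}. Since $D=O(\sigma^{-2})$ at infinity, integration by parts gives
\begin{equation}
\int_0^\infty\sigma^{-\gamma}D'\,d\sigma=
\begin{cases}
\gamma\int_0^\infty\sigma^{-1-\gamma}D(\sigma)\,d\sigma, & \gamma<0,\\[2pt]
-D(0), & \gamma=0,\\[2pt]
\gamma\int_0^\infty\sigma^{-1-\gamma}[D(\sigma)-D(0)]\,d\sigma, & \gamma>0 .
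\end{cases}
\label{parts}
\end{equation}

Write
\begin{equation}
D=C^2\left(yJ_\rho^2\right)^2\left(R_\rho^{-2}-1\right),\qquad
R_\rho(y)=\frac{J_\rho(y)}{J_{\rho-1}(y)}=\sum_{n\ge1}\frac{2y}{j_{\rho-1,n}^2-y^2}.
\label{R}
\end{equation}
For $1/2<\rho<1$ we have $j<\pi/2<j_{\rho-1,1}$, and $j$ decreases with $\rho$. On $0<y<\pi/2$, the sum shows that $R_\rho$ is positive, increasing in $y$ and decreasing in $\rho$. The factor $yJ_\rho^2$ is also increasing there, because
\begin{equation}
\frac{d}{dy}\ln\left(yJ_\rho^2\right)=\frac{2\rho+1}{y}-\sum_{n\ge1}\frac{4y}{j_{\rho,n}^2-y^2}
\ge\frac2y-\sum_{n\ge1}\frac{4y}{n^2\pi^2-y^2}=2\cot y>0 .
\end{equation}

Two numerical bounds are needed, and both follow from alternating series. Let $\xi=y^2/4$ and
\[
B_a(\xi)=\sum_{n\ge0}\frac{(-\xi)^n}{n!\,(a)_n},
\]
where $(a)_n$ is the rising factorial. Then $J_{-\rho}$ is a positive multiple of $B_{1-\rho}$, and $R_\rho=(\sqrt\xi/\rho)B_{\rho+1}/B_\rho$.

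\textit{Central peak for $w\le5/6$.}
Here $\rho\ge3/4$ and $\gamma\le0$. At $\xi=0.29$,
\[
B_{1/4}\le1-4\xi+\tfrac85\xi^2<0,
\]
so $j^2/4<0.29$ for all $\rho\ge3/4$. At the same point,
\begin{equation}
B_{7/4}\le1-\tfrac47\xi+\tfrac8{77}\xi^2<0.844,\qquad B_{3/4}\ge1-\tfrac43\xi>0.613 .
\end{equation}
This gives $R_{3/4}<(0.539/0.75)(0.844/0.613)<0.99$. By monotonicity, $R_\rho<1$ on $(0,j]$ for every $\rho\ge3/4$. Hence $D(\sigma)>0$ for all $\sigma\ge0$, and the first two lines of \eqref{parts} give $f''(0)<0$.

\textit{Central dip for $w\ge27/32$.}
Here $\rho\le8/11$ and $\gamma>0$. For $0\le\xi\le0.306$,
\begin{equation}
B_{3/11}\ge1-\tfrac{11}{3}\xi+\tfrac{121}{84}\xi^2-\tfrac{1331}{6300}\xi^3>0.006,
\end{equation}
since the cubic decreases on this interval. As $0.553^2<0.306$, we get $j>1.106$ for all $\rho\le8/11$.

The sum in \eqref{R}, taken at order $\rho+1$, shows that $R_{\rho+1}(y)/y$ increases from its initial value $1/[2(\rho+1)]$. The recurrence $1/R_\rho=2\rho/y-R_{\rho+1}$ then gives
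\begin{equation}
\frac1{R_{8/11}(1.106)}\le\frac{8/11}{0.553}-\frac{0.553}{19/11}<0.996 .
\end{equation}
By monotonicity, $R_\rho(j)>1$ for every $\rho\le8/11$, so $D(0)<0$.

Where $R_\rho\le1$ we have $D\ge0>D(0)$. Where $R_\rho>1$, the quantity $-D=C^2(yJ_\rho^2)^2(1-R_\rho^{-2})$ is a product of positive increasing functions of $y$, so it is largest at $y=j$, that is, at $\sigma=0$. Thus $D(\sigma)>D(0)$ for all $\sigma>0$, and the last line of \eqref{parts} gives $f''(0)>0$. This completes the proof of \eqref{sign}.

\end{document}
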